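\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\ku}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\Set}[2]{\big\{{#1}\;\big|\;{#2}\big\}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Measurable cocycles without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi\colon G\times X\to H$ be a cocycle over a continuous action of a Polish, or just \v Cech-complete, group $G$ on a metrisable space $X$, with values in any topological group $H$. If $\psi$ is continuous in the second variable and $\psi(\,\cdot\,,x)$ is universally measurable for a dense set of $x$, then $\psi$ is jointly continuous. When $G$, $X$ and $H$ are Polish, measurability modulo Haar null sets suffices. This removes the local compactness of $G$ from theorems of Meyerovitch--Solan and Rosendal. The main tool is a Steinhaus--Weil theorem valid in every Polish group: if $A$ is universally measurable and not left Haar null, then $A\inv AA\inv A$ is an identity neighbourhood.
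\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove measure theoretical continuity theorems for cocycles when the acting group has no Haar measure. Given an action $G\curvearrowright X$ and a group $H$, a map $\psi\colon G\times X\to H$ is a \emph{cocycle} when it satisfies the identity
\[
\psi(gf,x)=\psi(g,fx)\,\psi(f,x).
\]
We write $\psi_g=\psi(g,\cdot\,)$ and $\psi_x=\psi(\,\cdot\,,x)$ for its sections and call $\psi$ \emph{continuous in the second variable} when every $\psi_g$ is continuous. Over a one-point space, a cocycle is just a homomorphism.

For homomorphisms the picture is rather complete. C.~Rosendal \cite{ros19} solved a problem of J.~P.~R.~Christensen by showing that universally measurable homomorphisms between Polish groups are continuous. T.~Banakh \cite{banakh} extended this to \v Cech-complete domains and arbitrary targets.

For cocycles less is known. Suppose that the action is continuous and that $\psi$ is continuous in the second variable. T.~Meyerovitch and O.~N.~Solan \cite[Theorem 1.6]{ms} proved that $\psi$ is continuous if $G$, $X$, $H$ are locally compact Polish and all $\psi_x$ are Haar measurable. Pointing to \cite{ros19}, they asked whether their theorem has a similar extension beyond locally compact groups. The closest result to ours is \cite[Theorem 1.1]{ros25}, in which Rosendal takes $G$, $X$, $H$ to be Polish and obtains continuity from any one of the following hypotheses.
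\begin{itemize}
\item[(R1)] Baire measurability of $\psi$.
\item[(R2)] Baire measurability of $\psi_x$ for densely many $x$.
\item[(R3)] Local compactness of $G$ and Haar measurability of $\psi_x$ for densely many $x$.
\item[(R4)] Local compactness of $G$ and $\lambda\times\mu$-measurability of $\psi$, where $\lambda$ is Haar measure and $\mu$ is a $\sigma$-finite Borel measure on $X$ of full support.
\end{itemize}
So both measure theoretical cases still require $G$ to be locally compact. We shall remove this requirement.

Let us fix the terminology. Spaces and groups are Hausdorff, \emph{probability measures} are Radon, and measurability for a measure refers to its completion. A map is measurable when preimages of open sets are. A set is \emph{universally measurable} if it is measurable for all probability measures. A subset of a locally compact group is \emph{Haar measurable} if its intersection with each compact set is measurable for Haar measure. A space is \emph{\v Cech-complete} if it is a $G_\delta$ subset of a compact space; this includes all completely metrisable and all locally compact spaces.

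A subset of a Polish group $G$ is \emph{Haar null} \cite{christensen} if it lies in a universally measurable set $B$ for which some probability measure $\kappa$ satisfies $\kappa(gBf)=0$ for all $g,f\in G$. Asking only that $\kappa(gB)=0$ for all $g$ defines the \emph{left Haar null} sets. The Haar null sets form a $\sigma$-ideal, which for locally compact $G$ is the null ideal of Haar measure; see \cite{en}. Following \cite{fs}, a set is \emph{Christensen measurable} if it is the union of a universally measurable set and a Haar null set. These sets form a $\sigma$-algebra that is invariant under translations and inversion. For locally compact Polish $G$, they are exactly the Haar measurable sets.

\begin{thm}\label{thm:cocycle}
Let a topological group $G$ act continuously on a metrisable space $X$ and let $\psi\colon G\times X\to H$ be a cocycle into a topological group $H$. If $\psi$ is continuous in the second variable, then any one of the following conditions makes $\psi$ jointly continuous.
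\begin{enumerate}
\item $G$ is \v Cech-complete and $\psi_x$ is universally measurable for densely many $x$.
\item $G$, $X$, $H$ are Polish and $\psi_x$ is Christensen measurable for densely many $x$.
\item $G$, $X$, $H$ are Polish, and there are a probability measure $\kappa$ on $G$ and a $\sigma$-finite Borel measure $\mu$ on $X$ of full support such that $\psi$ is $(\kappa*\nu)\times\mu$-measurable for every probability measure $\nu$ on $G$.
\item $G$ is locally compact and $\psi_x$ is Haar measurable for densely many $x$.
\item $G$ is Polish and $\psi_x$ is Baire measurable for densely many $x$.
\end{enumerate}
\end{thm}

Cases (1)--(3) are the main ones, and (1) and (2) answer the question of Meyerovitch and Solan. When $G$ is locally compact, (2) reduces to (R3). Also, (R4) implies (3), since for $\kappa\ll\lambda$ we have $\kappa*\nu\ll\lambda$ for all $\nu$. For general $G$ one may take $\kappa=\delta_1$ in (3), which then asks for $\nu\times\mu$-measurability for all $\nu$. Cases (4) and (5) extend (R3) and (R2) to arbitrary $H$ and metrisable $X$, and (R1) implies (R2) by the Kuratowski--Ulam theorem. Thus Theorem \ref{thm:cocycle} contains all of \cite[Theorem 1.1]{ros25}. With $X$ a point, it also contains the theorems of Rosendal and Banakh on universally measurable homomorphisms, neither of which is used in the proof.

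Theorem \ref{thm:cocycle} is derived from a statement about actions. If $G$ acts on $Y$, we let $o_y(g)=gy$ denote the \emph{orbit map} of $y\in Y$.

\begin{thm}\label{thm:action}
Let a topological group $G$ act on a metrisable space $Y$ so that each element of $G$ is a homeomorphism of $Y$. Any one of the following conditions makes the action jointly continuous.
\begin{enumerate}
\item $G$ is \v Cech-complete and $o_y$ is universally measurable for densely many $y$.
\item $G$ is Polish, $Y$ is separable and $o_y$ is Christensen measurable for densely many $y$.
\item $G$ is locally compact and $o_y$ is Haar measurable for densely many $y$.
\item $G$ is Polish and $o_y$ is Baire measurable for densely many $y$.
\end{enumerate}
\end{thm}

Results in the spirit of (3) and (4) go back to P.~Chernoff and J.~Marsden \cite{cm}; see also \cite{ball}. The new cases are (1) and (2). They rest on the construction behind our next theorem.

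\begin{thm}\label{thm:steinhaus}
Let $A_1,A_2,\ldots$ be Christensen measurable subsets of a Polish group whose union is not left Haar null. Then, for some $i$, the set
\[
A_i\inv A_iA_i\inv A_i
\]
is an identity neighbourhood. In particular, if $A$ is symmetric, universally measurable and covers the group by countably many left translates, then $A^4$ is an identity neighbourhood.
\end{thm}

For a universally measurable set $A$ that is not left Haar null, S.~Solecki \cite{solecki} showed that already $A\inv A$ is an identity neighbourhood if the group is amenable at $1$, and that this fails in general. So the square of $A\inv A$ in Theorem \ref{thm:steinhaus} is the least possible power. P.~Dodos \cite{dodos} proved the conclusion for a single analytic set $A$. His argument applies Pettis' theorem to $A\inv A$, and so depends on that set having the Baire property. Rosendal \cite[Theorem 7]{ros10} obtained the last sentence of Theorem \ref{thm:steinhaus} with an exponent depending on $A$, and noted that a uniform exponent would solve Christensen's problem. The eventual solution in \cite{ros19} took another route.

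Finally, we consider the \emph{differentials} of a map $\phi\colon X\to H$ on a $G$-space, which in the notation of \cite{ros25} are
\[
d_g\phi(x)=d\phi(g,x)=\phi(gx)\inv\phi(x).
\]
The following is a measure theoretical counterpart of \cite[Theorem 1.3]{ros25}, which concerns Baire measurable maps.

\begin{thm}\label{thm:diff}
Let a Polish group $G$ act continuously and transitively on a Polish space $X$ and let $\phi$ map $X$ into a Polish group $H$. Suppose that $\phi\circ o_x$ is Christensen measurable for some $x\in X$, as is the case when $\phi$ is universally measurable. Then the following are equivalent.
\begin{enumerate}
\item $\phi$ is continuous.
\item $d_g\phi$ is continuous for all $g\in G$.
\item Every sequence $(g_n)_{n\geqslant1}$ in $G$ has an initial segment for which $d_{g_n}\cdots d_{g_1}\phi$ is continuous.
\end{enumerate}
\end{thm}

Let $G$ act on itself by left translation. Extending a notion of A.~Leibman \cite{leibman}, Rosendal \cite{ros25} calls $\phi\colon G\to H$ a \emph{polynomial} if every sequence $(g_n)$ has an initial segment for which $d_{g_n}\cdots d_{g_1}\phi\equiv1$. Such a map satisfies (3), which gives the next result. For locally compact groups and finite degree, compare \cite[Theorem 1.4]{ms}.

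\begin{cor}
Polynomials between Polish groups are continuous whenever they are Christensen measurable, and in particular whenever they are universally measurable.
\end{cor}

\section{A Steinhaus--Weil theorem}

The convolution $\kappa*\nu$ is the image of $\kappa\times\nu$ under multiplication. Countably many probability measures on a completely metrisable group are all carried by one closed separable subgroup, so Fubini's theorem applies as in the Polish case.

\begin{prop}\label{prop:main}
Let $G$ be a completely metrisable group and let $E_0,E_1,\ldots$ be subsets of $G$, each having $1$ in its closure. Then there are $g_n\in E_n$ and a compactly supported probability measure $\nu$ on $G$ with the following property. If $\kappa$ is a probability measure on $G$ and $A$ is a $\kappa*\nu$-measurable set with $(\kappa*\nu)(A)>0$, then
\[
g_n\in A\inv AA\inv A
\]
for all but finitely many $n$.
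\end{prop}

Random infinite products with rapidly shrinking factors have been used for such purposes since Christensen \cite{christensen}; see also \cite{solecki}. The new point is to index the product by a tree. This allows each factor to be built from independent copies of the tail that follows it, and makes any amenability assumption unnecessary.

\begin{proof}
Fix a compatible complete metric $d$ on $G$. No invariance of $d$ is needed.

\smallskip
\emph{Step 1: the measures.} Let $T$ be the set of finite words in the letters $0,1,2$, and equip the compact space $\Omega=\{0,1\}^T$ with the fair coin-tossing measure. For $\omega\in\Omega$ and $i=0,1,2$, define $\omega^i\in\Omega$ by $\omega^i(t)=\omega(it)$. Then $\omega(\emptyset),\omega^0,\omega^1,\omega^2$ are independent and each $\omega^i$ has the same law as $\omega$.

Given $g_0,\ldots,g_{m-1}$, define $b_{n,m}\colon\Omega\to G$ for $n\leqslant m$ by downward recursion on $n$. Set $b_{m,m}\equiv1$ and
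\begin{equation}\label{eq:rec}
b_{n,m}(\omega)=
\begin{cases}
b_{n+1,m}(\omega^0)&\text{if }\omega(\emptyset)=0,\\[2pt]
b_{n+1,m}(\omega^2)\;g_n\;b_{n+1,m}(\omega^1)\inv\;b_{n+1,m}(\omega^0)&\text{if }\omega(\emptyset)=1.
\end{cases}
\end{equation}
Each $b_{n,m}$ depends on finitely many coordinates and so is continuous.

We choose the $g_m$ inductively. As $\omega$ and $n\leqslant m$ vary, $b_{n,m+1}(\omega)$ is given by one of finitely many group words in $g_0,\ldots,g_m$. Substituting $1$ for $g_m$ in this word yields $b_{n,m}(\omega)$: this is clear for $n=m$ and follows for smaller $n$ from \eqref{eq:rec}. Since $1\in\ov{E_m}$, we can therefore pick $g_m\in E_m$ so that
\[
d\big(b_{n,m+1}(\omega),b_{n,m}(\omega)\big)<2^{-m}\qquad\text{for all }n\leqslant m\text{ and }\omega\in\Omega.
\]
Thus, for each $n$, the maps $b_{n,m}$ converge uniformly to a continuous map $b_n\colon\Omega\to G$. The compact set $K_n=b_n[\Omega]$ lies within distance $2^{1-n}$ of $1$, and \eqref{eq:rec} remains true with $b_n$ and $b_{n+1}$ in place of $b_{n,m}$ and $b_{n+1,m}$.

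Let $\nu_n$ be the law of $b_n$, so that $\nu_n(K_n)=1$, and put $\nu=\nu_0$. The recursion has two consequences. First, if $u,v,w$ are independent with law $\nu_{n+1}$ and $\tau_n$ is the law of $ug_nv\inv w$, then
\begin{equation}\label{eq:mix}
\nu_n=\tfrac12\nu_{n+1}+\tfrac12\tau_n.
\end{equation}
Secondly, $b_n(\omega)=c_n(\omega)\,b_{n+1}(\omega^0)$, where $c_n(\omega)$ depends only on $\omega(\emptyset)$, $\omega^1$ and $\omega^2$. Denoting the law of $c_n$ by $\theta_n$, we get
\begin{equation}\label{eq:conv}
\nu_n=\theta_n*\nu_{n+1}.
\end{equation}

\smallskip
\emph{Step 2: density.} Let $\kappa$ and $A$ be as in the statement and write $\rho=\kappa*\nu$. By inner regularity, we may assume that $A$ is compact. We claim that
\[
M_n=\sup_{s\in G}\nu_n(s\inv A)\longrightarrow1.
\]
By \eqref{eq:conv}, we have $\rho=\sigma_n*\nu_n$, where $\sigma_n=\kappa*\theta_0*\cdots*\theta_{n-1}$. Since $\nu_n(s\inv A)=0$ unless $s\in AK_n\inv$, it follows that
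\[
\rho(A)=\int\nu_n(s\inv A)\,d\sigma_n(s)\leqslant M_n\,\sigma_n(AK_n\inv)\leqslant M_n\,\rho(AK_n\inv K_n).
\]
The last inequality holds because multiplication maps $AK_n\inv\times K_n$ into $AK_n\inv K_n$ and $\nu_n(K_n)=1$. As $A$ is compact and the $K_n$ shrink to $1$, any open set containing $A$ contains $AK_n\inv K_n$ for all large $n$. So, by outer regularity, $\limsup_n\rho(AK_n\inv K_n)\leqslant\rho(A)$. Since $\rho(A)>0$, the claim follows.

\smallskip
\emph{Step 3: conclusion.} For all large $n$, there is a left translate $B=s\inv A$ with $\nu_n(G\setminus B)<\frac16$. By \eqref{eq:mix},
\[
3\,\nu_{n+1}(G\setminus B)+\tau_n(G\setminus B)\leqslant6\,\nu_n(G\setminus B)<1.
\]
Hence, for $u,v,w$ independent with law $\nu_{n+1}$, the four elements $u$, $v$, $w$ and $z=ug_nv\inv w$ all belong to $B$ with positive probability. For such an outcome,
\[
g_n=u\inv zw\inv v\in B\inv BB\inv B=A\inv AA\inv A.\qedhere
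\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steinhaus}]
Suppose that none of the sets $(A_i\inv A_i)^2$ is an identity neighbourhood. Write $A_i=B_i\cup N_i$ with $B_i$ universally measurable and $N_i$ Haar null. Choose a universally measurable set $B_0\supseteq\bigcup_iN_i$ and a probability measure $\kappa$ vanishing on all two-sided translates of $B_0$.

Let $(E_n)$ list each of the sets $G\setminus(B_i\inv B_i)^2$, $i\geqslant1$, infinitely often. Take $g_n$ and $\nu$ from Proposition \ref{prop:main} and put $\rho=\kappa*\nu$. For every $f\in G$,
\[
\rho(fB_0)=\int\kappa(fB_0h\inv)\,d\nu(h)=0.
\]
Also $\rho(fB_i)=0$ for $i\geqslant1$. Otherwise almost all $g_n$ would lie in $\big((fB_i)\inv fB_i\big)^2=(B_i\inv B_i)^2$, contrary to the choice of the $E_n$. So $\rho$ vanishes on all left translates of the universally measurable set $\bigcup_{i\geqslant0}B_i$, and $\bigcup_iA_i$ is left Haar null. This proves the first assertion. For the second, let the $A_i$ be left translates of $A$ covering the group.
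\end{proof}

\section{Measurable actions}

Throughout this section, $G$ acts by homeomorphisms on a metric space $(Y,d)$. Along with the orbit maps we use the maps $\check o_y(g)=g\inv y$. The first part of the next lemma is a variant of \cite[Lemma 2.1]{ros25}.

\begin{lemma}\label{lem:dense}
Let $\ku S$ be a $\sigma$-algebra on $G$ such that $o_y$ is $\ku S$-measurable for densely many $y$. Then all $o_y$ are $\ku S$-measurable. If $Y$ is separable, then so are all $\check o_y$.
\end{lemma}

\begin{proof}
If $y_n\to y$, then $o_{y_n}\to o_y$ pointwise, and the limit of a sequence of measurable maps into a metric space is measurable. Now suppose $Y$ is separable, and let $F\subseteq Y$ be non-empty and closed with a dense sequence $(z_j)$. Then $g\inv y\in F$ if and only if $\inf_jd(gz_j,y)=0$, which is an $\ku S$-measurable condition on $g$.
\end{proof}

Suppose $\ku S$ is a $\sigma$-algebra on $G$ and $\ku I\subseteq\ku S$ is a $\sigma$-ideal with $G\notin\ku I$. We call a map $p\colon G\to Y$ \emph{strongly measurable} if it is $\ku S$-measurable and $p[G\setminus N]$ is separable for some $N\in\ku I$. The following fact is known and is needed only when $Y$ is not separable.

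\begin{lemma}\label{lem:strong}
Every $\ku S$-measurable map $p\colon G\to Y$ is strongly measurable in either of these situations.
\begin{itemize}
\item[(a)] $\ku S$ and $\ku I$ are the measurable and the null sets of a probability measure.
\item[(b)] $G$ is Polish, and $\ku S$ and $\ku I$ are the sets with the Baire property and the meagre sets.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By a theorem of D.~H.~Fremlin \cite{fremlin}, a measurable map from a Radon probability space to a metric space is continuous on compact sets of measure arbitrarily close to $1$. The images of these sets are separable.

(b) We use the following result of \cite{bcgr}: if all subfamilies of a disjoint family of meagre subsets of a Polish space have unions with the Baire property, then the union of the family is meagre. Take a base $\bigcup_n\ku B_n$ of $Y$ in which each $\ku B_n$ is a disjoint family. For each $n$, only countably many of the sets $p\inv(V)$, $V\in\ku B_n$, are nonmeagre, and the others have a meagre union $N_n$. Then $p[G\setminus\bigcup_nN_n]$ meets only countably many basic sets and so is separable.
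\end{proof}

We next pass to a non-negligible set of group elements that share a modulus of continuity, an idea also found in \cite[Section 2]{ms}. Since Proposition \ref{prop:main} involves two factors $A\inv A$, this has to be done twice.

\begin{lemma}\label{lem:shrink}
Assume that $o_z$ and $\check o_z$ are strongly measurable for all $z\in Y$. Then, for every $y\in Y$ and every neighbourhood $U$ of $y$, there is $A\in\ku S\setminus\ku I$ such that
\[
A\inv AA\inv A\cdot y\subseteq U.
\]
\end{lemma}

\begin{proof}
Choose countable sets $\{y\}=D_0\subseteq D_1\subseteq\cdots\subseteq Y$ so that, for each $z\in D_k$, we have $gz,g\inv z\in\ov{D_{k+1}}$ for all $g$ outside a set in $\ku I$. Let $Z$ be the closure of $\bigcup_kD_k$. Then $Z$ is separable, and there is a set $B$ with complement in $\ku I$ such that $gZ\subseteq Z$ and $g\inv Z\subseteq Z$ for all $g\in B$. Thus each $g\in B$ restricts to a homeomorphism of $Z$. From now on, open sets and neighbourhoods are taken in $Z$, and $\ku B$ is a countable base for $Z$.

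We claim that, whenever $C\subseteq B$ belongs to $\ku S\setminus\ku I$ and $W$ is a neighbourhood of $y$, there are $C'\subseteq C$ in $\ku S\setminus\ku I$ and a neighbourhood $V$ of $y$ with
\[
(C')\inv C'\cdot V\subseteq W.
\]
Indeed, pick an open set $O\ni y$ with $\ov O\subseteq W$. For $V,P\in\ku B$ with $y\in V$, let
\[
C_{V,P}=\Set{g\in C}{gV\subseteq\ov P\ \text{ and }\ g\inv P\subseteq\ov O}.
\]
The two inclusions need only be tested on countable dense subsets of $V$ and $P$, so $C_{V,P}\in\ku S$. These sets cover $C$: given $g\in C$, first choose $P$ with $gy\in P\subseteq gO$ and then $V\ni y$ with $gV\subseteq P$. So some $C'=C_{V,P}$ is not in $\ku I$. For $g,f\in C'$, we have
\[
g\inv fV\subseteq g\inv\ov P\subseteq\ov O\subseteq W,
\]
which proves the claim.

Apply the claim to $B$ and $U\cap Z$ to get $C$ and $V$ with $C\inv C\cdot V\subseteq U$. Apply it again to $C$ and $V$ to get $A\subseteq C$ in $\ku S\setminus\ku I$ with $A\inv A\cdot y\subseteq V$. This $A$ is as required.
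\end{proof}

The passage from separate to joint continuity is classical \cite{cm}. We include the short argument. It applies to all groups in Theorem \ref{thm:action}, since \v Cech-complete spaces are Baire.

\begin{lemma}\label{lem:joint}
If $G$ is a Baire topological group and every orbit map is continuous at $1$, then the action is jointly continuous.
\end{lemma}

\begin{proof}
Since $o_y(g)=f\cdot o_y(f\inv g)$ for any $f$, the orbit maps are continuous everywhere. Fix $y$. The sets
\[
F_{k,m}=\Set{g\in G}{d(gz,gy)\leqslant\tfrac1k\ \text{ whenever }\ d(z,y)<\tfrac1m}
\]
are then closed, and $G=\bigcup_mF_{k,m}$ for every $k$. As $G$ is Baire, there is some $f\in\bigcap_k\bigcup_m{\sf int}\,F_{k,m}$. The inequality $d(gz,fy)\leqslant d(gz,gy)+d(gy,fy)$ shows that the action is continuous at $(f,y)$. For any $h\in G$, continuity at $(h,y)$ now follows from $gz=hf\inv\cdot\big((fh\inv g)z\big)$.
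\end{proof}

\begin{lemma}\label{lem:complete}
Let $G$ be completely metrisable. Assume that for each probability measure $\nu$ on $G$ there is a probability measure $\kappa$ such that all $o_z$ and $\check o_z$ are $\kappa*\nu$-measurable. Then the action is jointly continuous.
\end{lemma}

\begin{proof}
If not, then by Lemma \ref{lem:joint} there are $y\in Y$ and a neighbourhood $U$ of $y$ such that $1$ lies in the closure of $E=\{g\in G\mid gy\notin U\}$. Apply Proposition \ref{prop:main} with all $E_n=E$ to obtain $g_n\in E$ and $\nu$, and choose $\kappa$ for this $\nu$. Lemmas \ref{lem:strong}(a) and \ref{lem:shrink} give a set $A$ of positive $\kappa*\nu$-measure with $A\inv AA\inv A\cdot y\subseteq U$. But then $g_ny\in U$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action} (3) and (4)]
By Lemma \ref{lem:dense}, all $o_z$ are Haar, respectively Baire, measurable. So are all $\check o_z$, as both $\sigma$-algebras are invariant under inversion. Let $U$ be a neighbourhood of some $y\in Y$.

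In case (3), apply Lemmas \ref{lem:strong}(a) and \ref{lem:shrink} to the normalised restriction of Haar measure to a compact identity neighbourhood. The resulting set $A$ contains a compact set of positive Haar measure, so $A\inv A$ is an identity neighbourhood by the Steinhaus--Weil theorem \cite[Corollary 20.17]{hr}. In case (4), Lemmas \ref{lem:strong}(b) and \ref{lem:shrink} give a nonmeagre set $A$ with the Baire property, and $A\inv A$ is an identity neighbourhood by Pettis' theorem \cite[Theorem 9.9]{kechris}.

In both cases $A\inv A\cdot y\subseteq U$. Hence $o_y$ is continuous at $1$ and Lemma \ref{lem:joint} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action} (2)]
Let $D\subseteq Y$ be a countable dense set of points with Christensen measurable orbit maps and let $\ku B$ be a countable base for $Y$. Each of the sets $o_z\inv(W)$, with $z\in D$ and $W\in\ku B$, is the union of a universally measurable set and a Haar null set. These countably many Haar null sets lie in one universally measurable set $B$ whose two-sided translates are all null for some probability measure $\kappa$. For every probability measure $\nu$, we then have
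\[
(\kappa*\nu)(B)=\int\kappa(Bh\inv)\,d\nu(h)=0.
\]
So $o_z$ is $\kappa*\nu$-measurable for $z\in D$, and we conclude by Lemmas \ref{lem:dense} and \ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action} (1)]
By Lemma \ref{lem:dense}, all $o_z$ are universally measurable, and hence so are all $\check o_z$. If $G$ is completely metrisable, Lemma \ref{lem:complete} with $\kappa=\delta_1$ finishes the proof.

We reduce the general case to this one by means of the structure theory that Banakh \cite{banakh} uses for homomorphisms. By Lemma \ref{lem:joint}, it is enough to show that a given orbit map $o_y$ is continuous. \v Cech-complete spaces are $k$-spaces \cite[3.9.5]{engelking}, so it suffices to check this on the closed subgroup generated by an arbitrary compact set. Such a subgroup is \v Cech-complete and $\omega$-narrow, meaning that countably many translates of any non-empty open set cover it \cite[3.4.6 and 3.4.9]{at}. The orbit maps remain universally measurable on it. So we may assume that $G$ is itself $\omega$-narrow.

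By \cite[Theorem 6.1]{banakh}, an $\omega$-narrow \v Cech-complete group $G$ has a compact normal subgroup $K$ with $G/K$ Polish. By case (3), the restriction of $o_y$ to $K$ is continuous. Hence there are identity neighbourhoods $U_n\subseteq G$ such that $K\cap\bigcap_nU_n$ fixes $y$. By Guran's theorem \cite[Section 3.4]{at}, $G$ embeds as a topological group into a product of second countable groups. Projecting to countably many coordinates and completing, we obtain a continuous homomorphism $\pi$ from $G$ into a Polish group $P$ with $\ker\pi\subseteq\bigcap_nU_n$. Define
\[
q\colon G\to G/K\times P,\qquad q(g)=\big(gK,\pi(g)\big).
\]
The quotient map $G\to G/K$ is perfect, and hence so is $q$ \cite[Section 3.7]{engelking}. In particular, $Q=q[G]$ is closed and therefore a Polish group. The kernel of $q$ fixes $y$ and, being normal, fixes every point of $Gy$. Thus $q(g)z=gz$ defines an action of $Q$ by homeomorphisms on the metric space $Gy$.

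To see that this action has universally measurable orbit maps, let $E\subseteq Q$ be such that $q\inv(E)$ is universally measurable, and let $\rho$ be a probability measure on $Q$. Then $\rho$ is a countable convex combination of compactly supported probability measures, and $q$-preimages of compact sets are compact. Since probability measures lift along continuous surjections between compact spaces, $\rho$ is the image of a probability measure $\tilde\rho$ on $G$. Choose $\sigma$-compact sets $F\subseteq q\inv(E)$ and $F'\subseteq G\setminus q\inv(E)$ with $\tilde\rho(F\cup F')=1$. Then $q[F]\subseteq E$ and $q[F']\subseteq Q\setminus E$ are $\sigma$-compact with a $\rho$-conull union. So $E$ is $\rho$-measurable.

By the completely metrisable case, the action $Q\curvearrowright Gy$ is continuous. Composing with $q$, we find that $o_y$ is continuous.
\end{proof}

\section{Cocycles and skew products}

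\begin{proof}[Proof of Theorem \ref{thm:cocycle}]
Let $d$ be a continuous left-invariant pseudometric on $H$. Denote the associated metric space by $Z$ and the class of $h\in H$ in $Z$ by $[h]$. Such pseudometrics generate the topology of $H$, so it suffices to prove that $(g,x)\mapsto[\psi(g,x)]$ is continuous.

The formula $a[h]=[ah]$ defines an isometric action of $H$ on $Z$. It is jointly continuous, because
\[
d(ah,a_0h_0)\leqslant d(h,h_0)+d(ah_0,a_0h_0).
\]
The cocycle identity gives $\psi(1,x)=1$ and shows that
\[
g\cdot\big(x,[h]\big)=\big(gx,[\psi(g,x)h]\big)
\]
is an action of $G$ on the metrisable space $Y=X\times Z$. As $\psi$ is continuous in the second variable, it is an action by homeomorphisms. We need only show that this action is jointly continuous. Note that $Y$ is separable in cases (2) and (3).

Let $\ku S$ be a $\sigma$-algebra containing the Borel sets of $G$, and suppose that $\psi_x$ is $\ku S$-measurable. Let $L\subseteq G$ be a Borel set for which $Lx$ is separable. Every open subset of $Lx\times Z$ is a countable union of open rectangles, as one sees by fixing a countable base for $Lx$. It follows that, for every $h\in H$, the orbit map of $(x,[h])$ is $\ku S$-measurable on $L$. If $G$ is Polish, we may take $L=G$. In general, we may take $L$ to be any $\sigma$-compact set, and every probability measure is carried by such a set. Consequently, in cases (1), (2), (4) and (5), a dense set of points of $Y$ have orbit maps that are measurable in the same sense as the $\psi_x$. These cases therefore follow from Theorem \ref{thm:action}.

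In case (3), let $\nu$ be a probability measure on $G$. Apply Fubini's theorem to the sets $\psi\inv(W)$, with $W$ ranging over a countable base for $H$. This shows that $\psi_x$ is $\kappa*\nu$-measurable for $\mu$-almost all $x$, and hence for densely many $x$. So densely many points of $Y$ have $\kappa*\nu$-measurable orbit maps. As $Y$ is separable, Lemmas \ref{lem:dense} and \ref{lem:complete} show that the action is jointly continuous.
\end{proof}

\begin{rem}
The metrisability of $X$ cannot simply be omitted from Theorem \ref{thm:cocycle}. Let $\R$ act trivially on the space $X$ of its characters $\chi_s(t)=e^{ist}$, $s\in\R$, with the topology of pointwise convergence. Then $\psi(t,\chi)=\chi(t)$ is a separately continuous cocycle into the circle. By Dirichlet's approximation theorem, each neighbourhood of $\chi_0$ contains characters $\chi_s$ with $s$ arbitrarily large. Since $\psi(\pi/s,\chi_s)=-1$, the cocycle is discontinuous at $(0,\chi_0)$.
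\end{rem}

\section{Polynomial maps}

With Theorem \ref{thm:cocycle} available, we can argue as in \cite[Section 3]{ros25}.

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Call a map $\xi\colon X\to H$ \emph{admissible} if $\xi\circ o_x$ is Christensen measurable for some $x$. By transitivity and the invariance of Christensen measurability under right translations, the same then holds for all $x$. If $\xi$ is admissible, then so is each $d_f\xi$. Indeed,
\[
d_f\xi(gx)=\xi(fgx)\inv\xi(gx),
\]
both factors are Christensen measurable functions of $g$, and $H$ is second countable.

Clearly (1) implies (2) and (3). Suppose (2) holds. Then $d\phi$ is a cocycle that is continuous in the second variable, and all its sections $g\mapsto\phi(gx)\inv\phi(x)$ are Christensen measurable. By Theorem \ref{thm:cocycle}(2), $d\phi$ is continuous. Hence so is $g\mapsto\phi(gx)=\phi(x)\,d\phi(g,x)\inv$ for any fixed $x$. By Effros' theorem \cite{effros}, the surjection $o_x\colon G\to X$ is open, and so $\phi$ is continuous.

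We have thus shown that every discontinuous admissible map $\xi$ has a discontinuous admissible differential $d_g\xi$. If $\phi$ is discontinuous, iterating this produces a sequence $(g_n)$ for which no $d_{g_n}\cdots d_{g_1}\phi$ is continuous. So (3) implies (1).
\end{proof}

\end{document}
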